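# Non-convex level sets for exterior k-Hessian problems, by an ODE

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Wang, C. Wang and Z. Wang showed that, for $k\le n/2$, a solution of $S_k(D^2u)=1$ outside a strictly convex domain, with prescribed quadratic asymptotics, need not be quasiconvex. We give a short proof that uses no existence or regularity theory for PDEs. The solution is written down from one orbit of an ODE. The proof covers the optimal range $1\le k\le n-1$. An independent appendix shows that the domain must be allowed to depend on the asymptotic constant, as it does in the original proof.

## 1. Introduction

Let $n\ge3$. For a symmetric matrix $X$, let $S_k(X)$ be the $k$-th elementary symmetric function $\sigma_k$ of its eigenvalues, and let $\Gamma_k=\{S_1>0,\dots,S_k>0\}$. We use three standard algebraic facts [CNS]:

- $\Gamma_k$ is the component of $\{S_k>0\}$ containing the positive definite matrices.
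- $\Gamma_k$ is a convex cone.
- The matrix $(\partial S_k/\partial X_{ij})$ is positive definite on $\Gamma_k$.

A function is *$k$-convex* if its Hessian lies in $\Gamma_k$. A smooth bounded convex domain is *strictly convex* if its principal curvatures are positive, as in [WWW, §5].

Given a positive definite $A$ with $S_k(A)=1$, a vector $b$ and a constant $c$, consider
$$
\begin{cases}
S_k(D^2u)=1&\text{in }\mathbb R^n\setminus\overline\Omega,\\
u=0&\text{on }\partial\Omega,\\
u(x)-\left(\tfrac12x^TAx+b\cdot x+c\right)\to0&\text{as }|x|\to\infty .
\end{cases}\tag{1}
$$
Extend $u$ by $0$ in $\Omega$. It is *quasiconvex* if all its sublevel sets are convex.

### Previous results

Existence theorems for (1) are due to Bao–Li–Li [BLL] for viscosity solutions and to Li–Xiao [LX] for smooth solutions; see also [LB]. For $k=n$, solutions outside convex domains are quasiconvex.

Wang, Wang and Wang [WWW, Question 1.1] asked whether this remains true for $1\le k\le n-1$. Their main theorem [WWW, Theorem 1.3] gives counterexamples for $2\le k\le n/2$, all $A$ and $b$, and all $c\ge c^*(n,k,A,b)$. Their Theorem 1.4 treats $k=1$ when $\lambda_{\max}(A)<1/2$.

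Their proof, the only one I know of, removes a small off-centre ball, following Hamel–Nadirashvili–Sire [HNS] and Wang–Xiao [WX]. It uses glued subsolutions, Guan's existence theorem, boundary $C^2$ estimates, Evans–Krylov theory, and the weak continuity of Hessian measures.

### What is new

**Theorem 1.** *Let $n\ge3$ and $1\le k\le n-1$, and let $A$ be positive definite with $S_k(A)=1$. There is a smooth strictly convex domain $D$, depending only on $n,k,A$, with the following property. For every $b\in\mathbb R^n$ and every $c>c_*:=\frac12b^TA^{-1}b$, problem (1) with*
$$
\Omega=-A^{-1}b+\sqrt{c-c_*}\;D
$$
*has a unique $k$-convex solution $u\in C^\infty(\mathbb R^n\setminus\Omega)$. This solution is positive outside $\overline\Omega$ and has a disconnected sublevel set. In particular, it is not quasiconvex.*

This gives Theorems 1.3 and 1.4 of [WWW], with any $c^*>c_*$ and with the quantifiers as explained below. It also removes the restriction on $A$ for $k=1$ and settles the remaining cases $n/2<k<n$.

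The whole proof is in §§2–3. Besides the facts about $\Gamma_k$, it uses calculus and Brouwer's fixed point theorem. The linear maximum principle is needed only for uniqueness.

**The order of the quantifiers.** Read literally, the statement in [WWW] chooses one domain for all $c\ge c^*$. Its proof (Lemma 4.1 there) first fixes $c$ and then chooses the domain. Theorem 1 has this second order, and $c$ changes the domain only by a dilation. The literal reading is false:

**Theorem 2.** *Let $n=6$, $k=2$, $A=I/\sqrt{15}$ and $b\in\mathbb R^6$. For every fixed smooth strictly convex $\Omega$, the $2$-convex solution of (1) is quasiconvex for all large $c$.*

Theorem 2 is proved in the appendix and plays no part in the proof of Theorem 1.

**Idea and credit.** We build an exact solution as an envelope of quadratic polynomials. It rises steeply from an ellipsoid, flattens out, and finally grows quadratically. Subtracting a small linear function barely moves the steep part, but it creates a second well in the flat part.

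Evolving quadrics by an ODE goes back to Lawlor [La] and Joyce [J]. After a change of time, system (2) below is the one that Tsai, Tsui and Wang [TTW] use to construct solutions in $n+1$ variables that are quadratic in $n$ of them. Here we take the envelope instead.

## 2. Exact solutions

Write $\sigma=\sigma_k$ and $\mathbb R_+=(0,\infty)$. For $m(s),\ell(s)\in\mathbb R_+^n$, consider
$$
\ell_i'=\partial_i\sigma(m),\qquad m_i'=-\frac{g}{2\ell_i},\qquad\text{where } g=(\ell_1\cdots\ell_n)^{-1/2}.\tag{2}
$$
Since $\sigma(m)'=-\frac g2\sum\ell_i'/\ell_i=g'$, the quantity $H=\sigma(m)-g$ is constant.

Take a solution on an open interval containing $0$. Since $\ell_i'>0$, the ellipsoids
$$
\Sigma_s=\Big\{x:\ \sum_i x_i^2/\ell_i(s)=1\Big\}
$$
foliate an open set. On this set the relation $x\in\Sigma_s$ defines a smooth function $s=s(x)$. Put
$$
U(x)=\frac12\sum_i m_i(s)x_i^2+\frac14\int_0^{s}g,\qquad s=s(x).\tag{3}
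$$

**Lemma 1.** *We have $U_i=m_ix_i$ and $S_k(D^2U)=H$. If $H>0$, then $U$ is $k$-convex.*

*Proof.* The $s$-derivative of the right side of (3) is $\frac g4\big(1-\sum x_i^2/\ell_i\big)=0$. Hence $U_i=m_ix_i$.

Put $v_i=x_i/\ell_i$ and $d=\sum\partial_i\sigma(m)v_i^2>0$. Differentiating the equation of $\Sigma_s$ gives $Ds=2v/d$. Therefore
$$
D^2U=\operatorname{diag}(m)-\frac gd\,v\otimes v .
$$
Summing the principal $k\times k$ minors gives
$$
S_k\Big(\operatorname{diag}(m)-t\,\frac gd\,v\otimes v\Big)=\sigma(m)-t\,\frac gd\sum_i\partial_i\sigma(m)v_i^2=\sigma(m)-tg .
$$
At $t=1$ this equals $H$. If $H>0$, it is positive for all $t\in[0,1]$. The path starts at a positive definite matrix, so it stays in $\Gamma_k$. ∎

After a rotation, assume $A=\operatorname{diag}(a)$. Put $Q(x)=\frac12x^TAx$ and $\kappa=\max a_i/\min a_i$.

**Lemma 2.** *For each $\varepsilon\in(0,1]$, system (2) has a solution on $[0,\infty)$ such that:*

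*(a) $m_i\downarrow\varepsilon a_i$, $\ell_i\uparrow\infty$ and $\int_0^\infty g<\infty$; in particular $H=\varepsilon^k$;*

*(b) $\ell_i(0)\ge1$, and $m_i(0)\ell_i(0)$ is independent of $i$, so that $U$ is constant on $\Sigma_0$;*

*(c) $m_i\le\kappa m_j$ and $\ell_i\le\kappa\ell_j$ for all $i,j$ and all $s\ge0$;*

*(d) $(m(0),\ell(0))$ lies in a compact subset of $\mathbb R_+^{2n}$ independent of $\varepsilon$.*

*Proof.* In (2), temporarily replace $\partial_i\sigma(m)$ by $\partial_i\sigma(\max\{m,\varepsilon a\})$, with the maximum taken coordinatewise. For $\mu\in\mathbb R^n_+$, solve this locally Lipschitz system with
$$
m(0)=\mu,\qquad \ell_i(0)=\frac{\max_j\mu_j}{\mu_i}.
$$
As $m$ decreases, $\ell_i'$ is bounded above. Also $\ell_i\ge1+\theta s$, where $\theta=\min_i\partial_i\sigma(\varepsilon a)>0$. So the solution exists on $[0,\infty)$ and satisfies
$$
g\le(1+\theta s)^{-n/2},\qquad 0<-m_i'\le(1+\theta s)^{-2}.
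$$
The map $\mu\mapsto\varepsilon a+m(0)-m(\infty)$ is therefore continuous, by dominated convergence, and it sends the cube $\varepsilon a+[0,1/\theta]^n$ into itself. By Brouwer's theorem it has a fixed point. There $m(\infty)=\varepsilon a$, so $m_i>\varepsilon a_i$ throughout and (2) itself holds. Since $n\ge3$, $g$ is integrable. This proves (a) and (b).

For (c), fix $i\ne j$ and put $p_i=m_i\ell_i$, $X=m_i/m_j-1$ and $Y=p_i-p_j$. Let $\hat m$ be $m$ with its $i$-th and $j$-th entries deleted. Then
$$
\partial_i\sigma(m)=\sigma_{k-1}(\hat m)+m_j\sigma_{k-2}(\hat m),\tag{4}
$$
where $\sigma_0=1$ and $\sigma_{-1}=0$. Hence
$$
X'=\frac{m_i}{m_j}\,\frac{g}{2p_ip_j}\,Y,\qquad Y'=m_j\sigma_{k-1}(\hat m)\,X,\qquad Y(0)=0 .
$$
This linear system has nonnegative coefficients. So $X$ and $Y$ are either both always $\le0$ or both always $\ge0$. In the first case $m_i/m_j\le1$. In the second, $m_i/m_j$ is nondecreasing with limit $a_i/a_j\le\kappa$.

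Thus $m_i\le\kappa m_j$ for all $i,j$. By (b) and (4), $\ell_i(0)\le\kappa\ell_j(0)$ and $\ell_i'\le\kappa\ell_j'$. This proves (c).

Finally, $1\le\ell_i(0)\le\kappa$, so $\sigma(\mu)=\varepsilon^k+g(0)\in[\kappa^{-n/2},2]$. Together with $\mu_i\le\kappa\mu_j$, this gives (d). ∎

Continue this orbit backwards as a solution of (2) in $\mathbb R_+^{2n}$, and let $U_\varepsilon$ be the function (3). We need two estimates.

First, since $\ell_i$ increases,
$$
0<m_i(s)-\varepsilon a_i=\int_s^\infty\frac{g}{2\ell_i}\le\frac1{2\ell_i(s)}\int_s^\infty g .
$$
With $\gamma=\frac14\int_0^\infty g$, formula (3) then gives
$$
0\le\varepsilon Q+\gamma-U_\varepsilon\le\frac14\int_{s(x)}^\infty g\longrightarrow0\qquad(|x|\to\infty).\tag{5}
$$

Second, on and outside $\Sigma_0$, (c) gives $g\le(\kappa/|x|^2)^{n/2}$ and $\max m_i\le\kappa\,\sigma(m)^{1/k}=\kappa(\varepsilon^k+g)^{1/k}$. So, with $C$ independent of $\varepsilon$,
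$$
|DU_\varepsilon(x)|\le C\big(\varepsilon|x|+|x|^{1-n/k}\big).\tag{6}
$$

## 3. Proof of Theorem 1

**Step 1: the domain.** By (d), we may let $\varepsilon\to0$ along a sequence for which the initial data converge in $\mathbb R_+^{2n}$. The limiting data give a local solution of (2), an initial ellipsoid $\Sigma$, and a function $U_0$ near $\Sigma$. By (b), $U_0$ equals a constant $h$ on $\Sigma$. By Lemma 1, $x\cdot DU_0>0$.

By smooth dependence on initial data, $U_\varepsilon\to U_0$ in $C^2$ on a fixed thin shell
$$
N=\{tx:\ x\in\Sigma,\ |t-1|\le\delta\}.
$$
Let $\Sigma^\pm=(1\pm\delta)\Sigma$, and define
$$
V=U_\varepsilon-h-\beta x_1 .
$$
For small $\varepsilon$ and $\beta$, this function is $C^2$-close to $U_0-h$ on $N$. So there are $\eta,\beta_0>0$ such that the following hold for all small $\varepsilon$ in the sequence and all $\beta\in[0,\beta_0]$.

- $x\cdot DV>0$ on $N$, $V<0$ on $\Sigma^-$, and $V\ge2\eta$ on $\Sigma^+$.
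- The set $\{V=0\}\cap N$ is a smooth radial graph, so $C^2$-close to the ellipsoid $\Sigma$ that it bounds a strictly convex domain $\Omega'$.

**Step 2: the second well.** Let $Z$ be the closed unbounded region with boundary $\Sigma^+$, and put $\phi(\beta)=\min_ZV$. By (5), $U_\varepsilon$ grows quadratically. So the minimum is attained, and it is continuous in $\beta$.

Since $U_\varepsilon$ increases along rays from the origin, $\phi(0)\ge2\eta$. For $\beta=\beta_0$ and large $R$, integrating (6) along the $x_1$-axis gives
$$
V(Re_1)\le C\Big(1+\varepsilon R^2+\int_1^Rr^{1-n/k}\,dr\Big)-\beta_0R .
$$
The integral is $o(R)$, because $k<n$. Fix $R$ large and then $\varepsilon$ small, so that $\phi(\beta_0)<0$. By continuity we can now fix $\beta\in(0,\beta_0)$ with $\phi(\beta)=\eta$. Let $z\in Z$ be a minimum point.

Then $V>0$ outside $\overline{\Omega'}$. The set $\{V\le\eta\}$ contains $\partial\Omega'$ and $z$, but it misses $\Sigma^+$, which separates them. So this sublevel set is disconnected.

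**Step 3: the asymptotics.** By Lemma 1, $u_*=V/\varepsilon$ is a smooth $k$-convex solution of $S_k(D^2u_*)=1$ on $\mathbb R^n\setminus\Omega'$, and it vanishes on $\partial\Omega'$. Complete the square in (5). With $y=\beta e_1/(\varepsilon a_1)$ and some constant $c_0$, we get
$$
0\le Q(x-y)+c_0-u_*(x)\longrightarrow0\qquad(|x|\to\infty).
$$
The point $z$ is interior to $Z$, so $DV(z)=0$. That is, $z=\beta e_1/m_1(s(z))$. Since $m_1>\varepsilon a_1$, the point $y$ lies further out on the same ray. Hence $y\in Z$ and $c_0\ge u_*(y)>0$.

Now let $c>c_*$. Put $\lambda=\sqrt{(c-c_*)/c_0}$ and
$$
u(x)=\lambda^2u_*\Big(y+\frac{x+A^{-1}b}{\lambda}\Big),\qquad D=\frac{\Omega'-y}{\sqrt{c_0}} .
$$
Since $Q(x+A^{-1}b)+c-c_*=\frac12x^TAx+b\cdot x+c$, the function $u$ solves (1) outside $\Omega=-A^{-1}b+\sqrt{c-c_*}\,D$. It is smooth, $k$-convex and positive outside $\overline\Omega$, and it has a disconnected sublevel set.

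**Step 4: uniqueness.** Let $u$ and $\tilde u$ be two $k$-convex solutions of (1). Then $\sum a^{ij}(u-\tilde u)_{ij}=0$, where
$$
a^{ij}=\int_0^1\frac{\partial S_k}{\partial X_{ij}}\big(tD^2u+(1-t)D^2\tilde u\big)\,dt
$$
is continuous and positive definite. The difference $u-\tilde u$ vanishes on $\partial\Omega$ and at infinity, so it is zero by the maximum principle. ∎

## Appendix. One domain cannot serve for all large c

This appendix proves Theorem 2. Its only purpose is to justify the order of the quantifiers in Theorem 1.

Throughout, $n=6$, $a=1/\sqrt{15}$, and $|X|$ is the Frobenius norm. After a translation, $0\in\Omega$. We use the following known results.

**(MZ)** [MZ, Theorem 1.1]. For a smooth strictly convex $\Omega\ni0$, there is a unique $w\in C^{1,1}(\mathbb R^6\setminus\Omega)$ with $D^2w\in\partial\Gamma_2$ a.e., $w=-1$ on $\partial\Omega$, and $w\to0$ at infinity. It satisfies
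$$
-w\asymp|x|^{-1},\qquad|Dw|\asymp|x|^{-2},\qquad|D^2w|\le C|x|^{-3}.
$$
In particular $-1<w<0$ outside $\overline\Omega$. We set $w=-1$ in $\Omega$ and call $w$ the *potential* of $\Omega$.

**(B)** Bony's maximum principle [B]. A local maximum point of a $C^{1,1}$ function is a limit of points, outside any given null set, at which the Hessian is $\le o(1)$.

**(EK)** [CC, GT]. For concave uniformly elliptic equations $F(D^2v)=0$, the Dirichlet problem with smooth data on a smooth bounded domain is solvable. Solutions satisfy interior and boundary $C^{2,\nu}$ estimates. The maximum principle and Harnack's inequality apply to differences of $C^{1,1}$ solutions.

### A.1. Minkowski addition

The next lemma uses Minkowski addition of level sets, as in [LS]. A related matrix convexity property for $S_2$ appears in [LMQS].

**Lemma 3.** *Let $w_0,w_1,w_2$ be the potentials of domains with $\overline\Omega_1+\overline\Omega_2\subset\overline\Omega_0$. Then $w_0(x+y)\le\max\{w_1(x),w_2(y)\}$.*

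*Proof.* We begin with some algebra. Let $G(\xi,\tau)=\xi^TK\xi+2\tau\,q\cdot\xi+d\tau^2$ be a quadratic form on $\mathbb R^5\times\mathbb R$ with $\operatorname{tr}K>0$. Define
$$
T_G(\xi,\tau)=\min_{\zeta\in\mathbb R^5}\Big\{G(\xi+\zeta,\tau)+\sum_{i<j}G(\zeta_ie_j-\zeta_je_i,0)\Big\}
=G(\xi,\tau)-\frac{|K\xi+\tau q|^2}{\operatorname{tr}K}.
$$
The equality holds because the sum is $|\zeta|^2\operatorname{tr}K-\zeta^TK\zeta$. For $p>0$, put
$$
X(G,p)=\begin{pmatrix}K/p&q/p^2\\q^T/p^2&d/p^3\end{pmatrix},\qquad
\Lambda(G,p)=T_G(0,1)+\frac12\sum_jT_G(pe_j,0).
$$
Then
$$
\Lambda(G,p)\operatorname{tr}K=p^2S_2(K)+d\operatorname{tr}K-|q|^2=p^4S_2(X(G,p)).
$$
Suppose that $\operatorname{tr}K_0>0$ and
$$
G_0(\xi_1+\xi_2,\tau)\le G_1(\xi_1,\tau)+G_2(\xi_2,\tau)\quad\text{for all }\xi_1,\xi_2,\tau.\tag{7}
$$
Then $K_1,K_2\ge K_0$. Adding minimizers shows that the $T_{G_i}$ also satisfy (7). Hence
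$$
\Lambda(G_0,p_1+p_2)\le\Lambda(G_1,p_1)+\Lambda(G_2,p_2).\tag{8}
$$

Now suppose the lemma fails. Put $\tilde w=w_0-\epsilon(1+|x|^2)^{-1/2}$. The added term has Hessian in $\Gamma_2$. For small $\epsilon>0$, we have $D\tilde w\ne0$ outside $\overline\Omega_0$, and
$$
\tilde w(x+y)-\max\{w_1(x),w_2(y)\}
$$
has a positive supremum $M$. It is attained at some $(\bar x,\bar y)$, since the upper limit at infinity is $\le0$.

As $M>0$, the point $\bar x+\bar y$ lies outside $\overline\Omega_0$. As $D\tilde w\neq0$ there, $w_1(\bar x)=w_2(\bar y)$. This common value exceeds $-1$, by the hypothesis on the domains. By Lagrange multipliers, the three gradients are positive multiples of one unit vector, say $e_6$.

Near these points, write the $t$-level sets of $\tilde w-M$, $w_1$, $w_2$ as graphs $x_6=f_i(x',t)$, for $i=0,1,2$. The $C^{1,1}$ function
$$
f_1(x',t)+f_2(y',t)-f_0(x'+y',t)
$$
has a local maximum $0$ at the base point. There the numbers $p_i=\partial_tf_i>0$ satisfy $p_0=p_1+p_2$. Along a suitable sequence from (B), the forms $-D^2f_i$ converge to forms $G_i$ satisfying (7).

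Differentiating $w_i(x',f_i(x',t))=t$ twice shows that the corresponding Hessians of $w_i$ converge to $X(G_i,p_i)$, and likewise for $\tilde w$. So $X(G_i,p_i)\in\partial\Gamma_2$ for $i=1,2$, while $X(G_0,p_0)\in\Gamma_2$. The latter gives $\operatorname{tr}K_0>0$ and $\Lambda(G_0,p_0)>0$. But the right side of (8) is $0$, a contradiction. ∎

### A.2. The potential has strictly convex level sets

Let $w$ be the potential of $\Omega$, and put $C_t=\{w\le t\}$ for $-1\le t<0$. Lemma 3, applied to $\overline\Omega+\overline\Omega=2\overline\Omega$, shows that $C_t$ is convex. Hence $x\cdot Dw>0$ on $\mathbb R^6\setminus\Omega$.

The support function of $\Omega$ is smooth and positive. So every rotation $\rho$ by an angle $\theta$ in a $2$-plane satisfies
$$
\rho\overline\Omega+\rho^{-1}\overline\Omega\subset(2+C\theta^2)\overline\Omega .
$$
By Lemma 3, the same inclusion holds for $C_t$. Its support function therefore satisfies $h_t''\le Ch_t$ along great circles, in the sense of distributions.

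With $r_t=(C+1)\max h_t$, the function $r_t|\xi|-h_t(\xi)$ is then convex. So $C_t$ is a Minkowski summand of a ball of radius $r_t$, and it has an enclosing tangent ball of that radius at every boundary point $x$. By (MZ), $r_t\le C|x|$. Consequently, for some $\delta\in(0,\frac14)$ and almost every $x\notin\Omega$,
$$
D^2w\ge C^{-1}|x|^{-3}\ \text{ on }(Dw)^\perp,\qquad\lambda_{\max}(D^2w)\le(1-2\delta)|D^2w|.\tag{9}
$$
The second inequality follows from the first and (MZ), because the second largest eigenvalue is at least a fixed fraction of $|D^2w|$.

Define
$$
F(X,e)=\operatorname{tr}X-\max\{\operatorname{tr}(BX)+\beta e:\ |B|^2+\beta^2\le1,\ B\le(1-\delta)I\},
$$
where $B$ is symmetric. This operator is concave and $1$-homogeneous in $(X,e)$, and uniformly elliptic in $X$. Suppose that
$$
\lambda_{\max}(X)<(1-\delta)\sqrt{|X|^2+e^2}.\tag{10}
$$
Then $F=\operatorname{tr}X-\sqrt{|X|^2+e^2}$, so $F=0$ means that $X\in\overline\Gamma_2$ and $S_2(X)=e^2/2$. In particular, both $w$ and $-1/|x|$ solve $F(D^2\,\cdot\,,0)=0$.

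Put $\gamma(r)=\min_{|x|=r}|x||w|$ for large $r$. By comparison, $-\gamma(r)/|x|-w\ge0$ for $|x|\ge r$. So $\gamma(r)$ is nondecreasing, with a finite limit $\gamma>0$. The minimum of $-\gamma(r)/|x|-w$ on $|x|=2r$ is $(\gamma(2r)-\gamma(r))/2r=o(1/r)$. Harnack's inequality now gives
$$
|x|\,w(x)\to-\gamma\qquad(|x|\to\infty).\tag{11}
$$

### A.3. Proof of Theorem 2

Let $P=\frac a2|x|^2+b\cdot x+c$. For $\alpha\ge0$, put
$$
m_\alpha(r)=\sqrt{a^2+\alpha^2r^{-6}},\qquad W_\alpha(x)=-\int_{|x|}^\infty(m_\alpha(r)-a)\,r\,dr .
$$
The Hessian of $P+W_\alpha$ has eigenvalue $m_\alpha$ on $x^\perp$, and its radial eigenvalue is $3a^2/m_\alpha-2m_\alpha\in[-2m_\alpha,m_\alpha]$. So it satisfies $S_2=1$, (10), and $F(\cdot,\sqrt2)=0$. Also $W_0=0$, and
$$
|W_\alpha-W_{\alpha'}|\le\frac{|\alpha-\alpha'|}{|x|},\qquad\frac{W_\alpha}{\alpha}\to-\frac1{|x|}\ \text{ locally uniformly as }\alpha\to\infty.\tag{12}
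$$

For a fixed large $C$ and all large $c$, we have $P+W_{Cc}\le0\le P$ on $\partial\Omega$. Solve $F(D^2v,\sqrt2)=0$ in $B_R\setminus\overline\Omega$, with $v=0$ on $\partial\Omega$ and $v=P$ on $\partial B_R$, and let $R\to\infty$. By (EK) we obtain an exterior solution $v_c$ with
$$
P+W_{Cc}\le v_c\le P .
$$

Call a point $x\notin\Omega$ *good* if the following hold there:

- $x\cdot Dv_c>0$;
- $D^2v_c>0$ on $(Dv_c)^\perp$;
- $(D^2v_c,\sqrt2)$ satisfies (10).

If every point is good, then $v_c$ is the unique $2$-convex solution of (1). Its level sets are then closed radial graphs with positive principal curvatures, so it is quasiconvex. It remains to show that every point is good when $c$ is large.

*Bounded sets.* The functions $(v_c-P)/c$ are bounded by $C/|x|$, and their boundary values tend smoothly to $-1$. By (EK), homogeneity and the maximum principle, they converge to $w$ in $C^2$ on bounded subsets of $\mathbb R^6\setminus\Omega$. In particular $w$ is $C^2$ there, and (9) holds everywhere. So all points in any fixed bounded set are good for large $c$.

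*The far region.* Let $\eta>0$ be small and put $\alpha=\gamma c$. By (11) and (12), there is $L=L(\eta)$ such that, for large $c$,
$$
W_{(1+\eta)\alpha}\le v_c-P\le W_{(1-\eta)\alpha}
$$
on $|x|=L$. By comparison this holds for all $|x|\ge L$. There $|v_c-P-W_\alpha|\le\eta\alpha/|x|$.

Let $r\ge2L$ and $m=m_\alpha(r)$. On $\frac12<|y|<2$, consider
$$
\hat v(y)=\frac{v_c(ry)}{r^2m},\qquad\hat P(y)=\frac{(P+W_\alpha)(ry)}{r^2m}.
$$
Then $|\hat v-\hat P|\le2\eta$ and $F(D^2\hat v,\sqrt2/m)=0$, with $m\ge a$. As $c\to\infty$, $rm\to\infty$ uniformly in $r$. Up to an additive constant, $\hat P$ is uniformly bounded in $C^3$.

By (EK) and interpolation, $\hat v-\hat P$ is as small as we wish in $C^2$ near $|y|=1$ once $\eta$ is small, uniformly in $r$ and in large $c$. On $|y|=1$ we have $D\hat P=y+b/(rm)$, and $D^2\hat P$ is the identity on $y^\perp$ with radial eigenvalue in $[-2,1]$. So for a fixed small $\eta$ and all large $c$, every point with $|x|\ge2L$ is good. The points with $|x|\le2L$ were treated above. ∎
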